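\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{hyp}[equation]{Hypothesis}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newcommand{\mult}{^\times}
\newcommand{\bdd}{_{\mathrm{b}}}
\newcommand{\spl}{_{\mathrm{s}}}
\newcommand{\nonram}{_{\mathrm{nr}}}
\newcommand{\der}{{\mathrm{der}}}
\newcommand{\ZZ}{{\mathfrak{Z}}}
\newcommand{\sss}{{\mathfrak{s}}}
\newcommand{\ttt}{{\mathfrak{t}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Rep}{{\mathcal{R}}}
\newcommand{\lsup}[1]{{}^{#1}}

\begin{document}

\title{Centers of regular Bernstein blocks via tori}
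\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field.
Adler and Mishra proved that a regular Bernstein block of $G$ has the same
center as a regular depth-zero block of a twisted Levi subgroup $G^0$.
We give a shorter proof, in which both centers appear as one ring of invariant
functions on the unramified characters of a maximal torus.
It requires no prior comparison of supercuspidal blocks or of inertial Weyl
groups; those comparisons follow from it.
An example in $\mathrm{SL}_3(\Q_3)$ shows that the Howe factorization
presupposed by the theorem cannot be dispensed with.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $G$ be a connected reductive group over a non-archimedean local field $F$
of residual characteristic $p$.
Smooth complex representations of $G(F)$ break up into Bernstein blocks
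$\Rep^\sss(G(F))$, indexed by the inertial classes $\sss=[L,\pi]_G$ of
supercuspidal representations $\pi$ of $F$-Levi subgroups $L$.
A block is \emph{regular} if $\pi$ is one of the representations
$\pi(S,\theta)$ that Kaletha \cite{Kal} attaches to an elliptic maximal torus
$S$ of $L$ and a character $\theta$ of $S(F)$.
A Howe factorization of $(S,\theta)$ in $G$ supplies a twisted Levi subgroup
$G^0\supseteq S$ and a depth-zero character $\theta_-$ of $S(F)$.
These define a depth-zero block $\Rep^{\sss_0}(G^0(F))$,
and one would like to compare the two blocks.

\subsection{Bernstein center}
Our subject is the main result of Adler and Mishra
\cite[Theorems 1.5 and 7.4]{AM}.

\begin{thm}\label{thm:intro}
Assume Hypothesis \ref{hyp:p}.
The depth-zero block $\Rep^{\sss_0}(G^0(F))$ is regular, and its center is
isomorphic to the center of $\Rep^\sss(G(F))$.
\end{thm}

The precise statement is Theorem \ref{thm:main}.
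The idea is to compute each center on the torus $S$, which the two blocks
share.
Let $X$ be the group of unramified characters of $S(F)$, and let $\Gamma$ be
the group of elements of $N_G(S)(F)$ that preserve the coset $\theta X$.
We show that the center of any regular block is $\C[X]^\Gamma$
(Proposition \ref{prop:center}).
Replacing $(G,\theta)$ by $(G^0,\theta_-)$ changes neither $X$, nor $\Gamma$,
nor the action (Lemma \ref{lem:gamma}), and that is the whole proof.

\subsection{Earlier work}
The proof in \cite[\S7]{AM} has three stages.
It first identifies the varieties of irreducible objects in two supercuspidal
blocks, using the main theorem of Mishra \cite{Mis}.
That theorem is proved with the results of Hakim and Murnaghan \cite{HM},
Yu's intertwining computations \cite{Yu}, and the theory of types.
Next, an isomorphism between the inertial Weyl groups $W^\sss$ and
$W^{\sss_0}$ is constructed.
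Finally, the first identification must be equivariant for the second.

We need none of these stages, and recover all three in
Corollary \ref{cor:weyl}.
What we quote is Bernstein's description of the center and Kaletha's
parametrization (which itself rests on \cite{HM} and \cite{Yu}).
Both are also used in \cite{AM}.

Two of our steps are borrowed.
Using Kaletha's parametrization to move an element of $N_G(L)(F)$ into
$N_G(S)(F)$ is the opening step of the proof of \cite[Theorem 7.3]{AM}.
Lemma \ref{lem:gamma} is essentially \cite[Lemma 7.2]{AM}, and the proof that
we give in full follows the idea of \cite[Lemma 3.6.5]{Kal}.
When $L=S$, the formula $\C[X]^\Gamma$ is the familiar one for principal
series; see for instance \cite[\S3]{Hai}.

More recently, Adler, Fintzen, Mishra, and Ohara \cite{AFMO1,AFMO2} have shown
that the Hecke algebra of any Kim--Yu type is isomorphic to a depth-zero Hecke
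algebra.
This yields an equivalence of blocks, and so an isomorphism of centers.
Their theorem is much stronger than Theorem \ref{thm:intro}, and its proof is
far longer, involving extensions of Heisenberg--Weil representations and of a
quadratic character.
We do not reprove it.

\section{Notation}

Characters and representations are smooth and complex.
We write $\lsup gH=gHg^{-1}$, and $\lsup g\rho$ for the representation of
$\lsup gH$ obtained from a representation $\rho$ of $H$ by conjugation.
The ring of regular functions on a complex variety $Y$ is $\C[Y]$.

For an $F$-torus $S$, let $S\spl$ be its maximal split subtorus,
$S(F)\bdd$ the maximal compact subgroup of $S(F)$, and
$S(F)_r\subseteq S(F)\bdd$, $r\geq0$, the Moy--Prasad subgroups.
For a connected reductive $F$-group $H$, let ${}^\circ H(F)$ be the
intersection of the kernels of the characters $|\chi|$, for
$\chi\in\Hom_F(H,\mathbb{G}_{\mathrm m})$.
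The quotient $H(F)/{}^\circ H(F)$ is a lattice, whose characters form the
complex torus $X\nonram(H(F))$.
We have ${}^\circ S(F)=S(F)\bdd$.
If $S\subseteq H$, we abbreviate the restriction of a character $\nu$ of
$H(F)$ to $S(F)$ by $\nu_S$.

\section{Review of the Bernstein center}

Let $\sss=[L,\pi]_G$, and let $\ZZ^\sss(G(F))$ be the center of the category
$\Rep^\sss(G(F))$.
For $\nu\in X\nonram(L(F))$, an element $z$ of this center acts by a scalar
$z(\nu)$ on the representation of $G(F)$ obtained from $\pi\otimes\nu$ by
normalized parabolic induction.

\begin{thm}[{Bernstein \cite[Th\'eor\`eme 2.13]{Ber}}]\label{thm:bernstein}
The map $z\mapsto(\nu\mapsto z(\nu))$ identifies $\ZZ^\sss(G(F))$ with the
algebra of regular functions $f$ on $X\nonram(L(F))$ such that
$f(\nu)=f(\nu')$ whenever $(L,\pi\otimes\nu)$ and $(L,\pi\otimes\nu')$ are
$G(F)$-conjugate up to isomorphism.
\end{thm}

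\section{Review of regular supercuspidal representations}

Except where we say otherwise, we work under \cite[Hypothesis 5.1]{AM},
together with Kaletha's standing assumption that $p\neq2$.

\begin{hyp}\label{hyp:p}
The prime $p$ is odd, is good for $G$, and is prime to $|\pi_1(G^\der)|$.
\end{hyp}

These conditions pass to twisted Levi subgroups.
Let $S$ be a maximal $F$-torus of $G$ that splits over a tame Galois extension
$E/F$, and let $\theta$ be a character of $S(F)$.
For a connected reductive subgroup $H\supseteq S$, let $R_\theta(H)$ be the set
of roots $\alpha$ of $S$ in $H$ such that $\theta$ is trivial on
$N_{E/F}(\alpha^\vee(1+\mathfrak p_E))\subseteq S(F)_{0+}$.

\subsection{Howe factorizations}
A Howe factorization of $(S,\theta)$ in $G$ \cite[Definition 3.6.2]{Kal}
involves twisted Levi subgroups
$S=G^{-1}\subseteq G^0\subsetneq\dots\subsetneq G^d=G$,
characters $\phi_i$ of $G^i(F)$ for $-1\leq i\leq d$,
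and numbers $0=r_{-1}<r_0<\dots<r_{d-1}$.
We use the following parts of the definition.

\begin{enumerate}[(H1)]
\item
The root system of $G^0$ is $R_\theta(G)$, and
$\theta=\prod_{i=-1}^d(\phi_i)_S$.
\item
For $-1\leq i<d$, the character $\phi_i$ is trivial on $S(F)_{r_i+}$.
\item
For $0\leq i<d$, an element of $N_{G^{i+1}}(S)(F)$ that fixes
$\phi_i|_{S(F)_{r_i}}$ lies in $G^i(F)$.
\end{enumerate}

Here (H3) comes from the requirement that $\phi_i$ be $G^{i+1}$-generic of
depth $r=r_i$.
Indeed, the Moy--Prasad isomorphism identifies the characters of
$S(F)_r/S(F)_{r+}$ with $\Lie^*(S)(F)_{-r}/\Lie^*(S)(F)_{-r+}$.
Scaling and reduction embed this quotient in
$X^*(S)\otimes\overline{\mathbb F}_p$, and both maps are
$N_G(S)(F)$-equivariant.
Genericity includes Yu's condition GE2 \cite[\S8]{Yu}, which says that the
vector so attached to $\phi_i$ has the absolute Weyl group of $G^i$ as its
stabilizer in that of $G^{i+1}$.

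As in \cite[\S7]{AM}, a Howe factorization is part of the data of the theorem.
One always exists if $p$ is also prime to $|\pi_1(\widehat G^\der)|$, by
\cite[Proposition 3.6.7]{Kal}.
This additional condition, which is imposed in \cite[\S2.1]{CO}, ensures GE2
\cite[Lemma 8.1]{Yu}.
We do not assume it, and we return to it in \S\ref{sec:example}.

\subsection{Kaletha's parametrization}
Let $L\supseteq S$ be an $F$-Levi subgroup of $G$.
The pair $(S,\theta)$ is \emph{tame regular elliptic} in $L$
\cite[Definition 3.7.5]{Kal} if
\begin{enumerate}[(a)]
\item
$S$ is elliptic in $L$, that is, $L=Z_G(S\spl)$;
\item
inertia preserves a positive system in $R_\theta(L)$; and
\item
$\theta|_{S(F)_0}$ has trivial stabilizer in $N_{L^0}(S)(F)/S(F)$, where
$L^0\supseteq S$ is the connected reductive subgroup with root system
$R_\theta(L)$.
\end{enumerate}
A Howe factorization of such a pair in $L$ gives a Yu datum, and hence an
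irreducible supercuspidal representation $\pi(S,\theta)$ of $L(F)$.
Its isomorphism class is independent of the factorization, and it has depth
zero if $\theta$ is trivial on $S(F)_{0+}$.
These are the \emph{regular} supercuspidal representations.
We need three facts about them.

\begin{enumerate}[(R1)]
\item
$\pi(S,\theta)\cong\pi(S',\theta')$ if and only if $(S,\theta)$ and
$(S',\theta')$ are $L(F)$-conjugate.
\item
$\lsup g\pi(S,\theta)\cong\pi(\lsup gS,\lsup g\theta)$ for $g\in N_G(L)(F)$.
\item
$\pi(S,\theta)\otimes\nu\cong\pi(S,\theta\nu_S)$ for $\nu\in X\nonram(L(F))$.
\end{enumerate}

The first is Kaletha's classification
\cite[Proposition 3.4.27 and Corollary 3.7.10]{Kal},
and the second is transport of structure.
The third is read off from the construction
(\cite[\S3.4.4]{Kal}, \cite[\S4]{Yu}).
Namely, $\pi(S,\theta)$ is compactly induced from a group $S(F)J$, with $J$
compact and open.
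An element $sj$ acts there as $\theta(s)$ times an operator that depends on the
Howe factors only through their restrictions to compact subgroups.
Since $\nu$ is trivial on compact subgroups, $(S,\theta\nu_S)$ is again tame
regular elliptic, and it has a factorization in which one factor has been
multiplied by $\nu$.
This change multiplies the action of $sj$ by $\nu(s)=\nu(sj)$, and compact
induction commutes with twisting.

\section{Centers of regular blocks}

Let $\pi=\pi(S,\theta)$ be a regular supercuspidal representation of $L(F)$,
and let $\sss=[L,\pi]_G$.
Put
\[
X=X\nonram(S(F)),
\qquad
\Gamma(G,\theta)=\{n\in N_G(S)(F)\mid\theta^{-1}\cdot\lsup n\theta\in X\}.
\]
Thus $\Gamma(G,\theta)$ is the stabilizer of $\theta|_{S(F)\bdd}$.
It acts on the variety $X$, through a finite quotient, by
\begin{equation}\label{eq:action}
n*\lambda
=\theta^{-1}\cdot\lsup n(\theta\lambda)
=(\theta^{-1}\cdot\lsup n\theta)\cdot\lsup n\lambda .
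\end{equation}

\begin{prop}\label{prop:center}
\begin{enumerate}[(a)]
\item
The map $\nu\mapsto\nu_S$ is a surjective homomorphism of tori
$X\nonram(L(F))\longrightarrow X$.
\item
An element $g\in G(F)$ carries $(L,\pi\otimes\nu)$ to $(L,\pi\otimes\nu')$, up
to isomorphism, if and only if the coset $L(F)g$ contains some
$n\in\Gamma(G,\theta)$ with $n*\nu_S=\nu'_S$.
\item
There is an algebra isomorphism
\[
\ZZ^\sss(G(F))\overset{\sim}{\longrightarrow}\C[X]^{\Gamma(G,\theta)},
\qquad z\mapsto f_z,
\]
characterized by $z(\nu)=f_z(\nu_S)$ for all $\nu\in X\nonram(L(F))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)
Since $S$ is elliptic in $L$, the $F$-rational characters of $L$ restrict to a
subgroup of finite index in those of $S$.
So ${}^\circ L(F)\cap S(F)={}^\circ S(F)$, and $S(F)/{}^\circ S(F)$ is a
sublattice of $L(F)/{}^\circ L(F)$.
Every character of a sublattice extends.

(b)
In either case $g$ normalizes $L$, because $N_G(S)(F)$ normalizes $S\spl$ and
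hence $L=Z_G(S\spl)$.
By (R2) and (R3), the condition $\lsup g(\pi\otimes\nu)\cong\pi\otimes\nu'$
reads
\[
\pi\bigl(\lsup gS,\lsup g(\theta\nu_S)\bigr)\cong\pi(S,\theta\nu'_S).
\]
By (R1), this holds if and only if some $n\in L(F)g$ normalizes $S$ and
satisfies $\lsup n(\theta\nu_S)=\theta\nu'_S$.
The last equation says exactly that $n\in\Gamma(G,\theta)$ and
$n*\nu_S=\nu'_S$.

(c)
By Theorem \ref{thm:bernstein} and (b), the center consists of the regular
functions on $X\nonram(L(F))$ whose value at $\nu$ depends only on the
$\Gamma(G,\theta)$-orbit of $\nu_S$.
Such a function is invariant under the kernel of the surjection in (a), so it
is the pullback of a unique regular function on $X$.
The functions on $X$ that arise are precisely the invariant ones.
\end{proof}

Now fix a Howe factorization of $(S,\theta)$ in $G$, and put
$\theta_-=\phi_{-1}$.
By (H1), $\theta\theta_-^{-1}$ extends to a character of $G^0(F)$.
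It is therefore fixed by $N_{G^0}(S)(F)$, so
\begin{equation}\label{eq:cocycle}
\theta^{-1}\cdot\lsup n\theta=\theta_-^{-1}\cdot\lsup n\theta_-
\qquad\text{for all } n\in N_{G^0}(S)(F).
\end{equation}

\begin{lem}\label{lem:gamma}
The groups $\Gamma(G,\theta)$ and $\Gamma(G^0,\theta_-)$ are equal, and their
actions on $X$ coincide.
\end{lem}

\begin{proof}
By \eqref{eq:action} and \eqref{eq:cocycle}, it suffices to show that
$\Gamma(G,\theta)\subseteq G^0(F)$.
Suppose that $n\in\Gamma(G,\theta)$ lies in $G^{i+1}(F)$, where $0\leq i<d$,
and restrict the product in (H1) to $S(F)_{r_i}$.
The factors $\phi_k$ with $k<i$ become trivial, by (H2).
Those with $k>i$ are fixed by $n$, being characters of groups that contain $n$.
As $n$ fixes $\theta|_{S(F)_{r_i}}$, it fixes the remaining factor
$\phi_i|_{S(F)_{r_i}}$.
So $n\in G^i(F)$ by (H3).
Apply this for $i=d-1,\dots,0$.
\end{proof}

\begin{thm}\label{thm:main}
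Let $L^0=L\cap G^0$.
Then $L^0$ is an $F$-Levi subgroup of $G^0$, and $(S,\theta_-)$ defines a
regular depth-zero supercuspidal representation $\pi_0$ of $L^0(F)$.
For $\sss_0=[L^0,\pi_0]_{G^0}$, there is an algebra isomorphism
\[
\ZZ^\sss(G(F))\overset{\sim}{\longrightarrow}\ZZ^{\sss_0}(G^0(F)),
\qquad z\mapsto z_0,
\]
such that $z(\nu)=z_0(\nu|_{L^0(F)})$ for all $\nu\in X\nonram(L(F))$.
\end{thm}

\begin{proof}
We have $L^0=Z_{G^0}(S\spl)$, an $F$-Levi subgroup of $G^0$ in which $S$ is
elliptic.
Its root system is $R_\theta(L)$ by (H1).
Since $\theta_-$ is trivial on $S(F)_{0+}$, this root system is also
$R_{\theta_-}(L^0)$.
By \eqref{eq:cocycle}, the restrictions of $\theta$ and $\theta_-$ to $S(F)_0$
have the same stabilizer in $N_{L^0}(S)(F)$.
Hence $(S,\theta_-)$ is tame regular elliptic in $L^0$, and
$\pi_0=\pi(S,\theta_-)$ is regular of depth zero.

Proposition \ref{prop:center}(c), applied to both blocks, and
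Lemma \ref{lem:gamma} now give
\[
\ZZ^\sss(G(F))
\cong\C[X]^{\Gamma(G,\theta)}
=\C[X]^{\Gamma(G^0,\theta_-)}
\cong\ZZ^{\sss_0}(G^0(F)).
\]
Both $z(\nu)$ and $z_0(\nu|_{L^0(F)})$ are equal to $f_z(\nu_S)$.
\end{proof}

This proves Theorem \ref{thm:intro}.
The intermediate results \cite[Theorems 7.1 and 7.3]{AM} follow as well.
Let $\Irr^\ttt(L(F))$ be the variety of unramified twists of $\pi$, let
$N^\sss$ be its stabilizer in $N_G(L)(F)$, and let $W^\sss=N^\sss/L(F)$.
Define $\Irr^{\ttt_0}(L^0(F))$ and $W^{\sss_0}$ in the same way from $\pi_0$
and $G^0$.

\begin{cor}\label{cor:weyl}
The rule $\pi\otimes\nu\mapsto\pi_0\otimes\nu|_{L^0(F)}$ defines an isomorphism
of varieties $\Irr^\ttt(L(F))\cong\Irr^{\ttt_0}(L^0(F))$, equivariant for a
group isomorphism $W^\sss\cong W^{\sss_0}$.
\end{cor}

\begin{proof}
Write $\Gamma=\Gamma(G,\theta)$ and $\Delta=\Gamma\cap L(F)$.
Proposition \ref{prop:center}, with $L$ in place of $G$, shows that
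$\pi\otimes\nu\mapsto\nu_S$ identifies the variety $\Irr^\ttt(L(F))$ with
$X/\Delta$.
Parts (a) and (b), for $G$ itself, show that $N^\sss=L(F)\Gamma$, and that
$W^\sss=\Gamma/\Delta$ acts on $X/\Delta$ by \eqref{eq:action}.
By Lemma \ref{lem:gamma}, the same $\Gamma$, $\Delta$, and action arise from
$(G^0,L^0,\theta_-)$.
\end{proof}

\section{The need for a Howe factorization}\label{sec:example}

Nothing above depends on this section.
Its purpose is to show that Hypothesis \ref{hyp:p} alone does not guarantee
the Howe factorization with which both we and \cite[\S7]{AM} begin, and that
without one the conclusion can fail.

\begin{prop}
Let $F=\Q_3$ and $G=\mathrm{SL}_3$, so that Hypothesis \ref{hyp:p} holds.
Then $G(F)$ has a regular block whose center is not isomorphic to the center of
any depth-zero block of a twisted Levi subgroup of $G$.
\end{prop}

\begin{proof}
Take $L=S$ to be the diagonal torus.
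Then $X=(\C\mult)^3/\C\mult$, and the Weyl group $S_3$ permutes the
coordinates.
For a subgroup $W\subseteq S_3$, the Chevalley--Shephard--Todd theorem shows
that the singular points of $X/W$ are the orbits whose stabilizer in $W$ is not
generated by reflections, that is, equals $A_3$.
The fixed points of $A_3$ are the three points $[1,\zeta,\zeta^2]$ with
$\zeta^3=1$, and a transposition exchanges the two with $\zeta\neq1$.
So $X/W$ has three singular points if $W=A_3$, and at most one otherwise.

Choose a cubic character $\chi$ of $F\mult$ that is nontrivial on
$1+3\mathbb Z_3$, and set $\theta(\diag(a,b,c))=\chi(b/c)$.
This character is fixed by $A_3$ and inverted by transpositions, and it has
order $3$ on $S(F)\bdd$.
By Proposition \ref{prop:center}, the regular block indexed by $[S,\theta]_G$
has center $\C[X]^{A_3}$.

Suppose that a depth-zero block of a twisted Levi subgroup $H$ has an
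isomorphic center.
That center has dimension $2$, so the block is supported on a split maximal
torus.
After conjugation in $G(F)$, we may write its inertial class as
$[S,\theta']_H$, with $\theta'$ trivial on $S(F)_{0+}$.
After an unramified twist, $\theta'$ is also trivial on $\mu(3)$ for every
cocharacter $\mu$, so it comes from $S(\mathbb F_3)\cong(\mathbb Z/2)^2$.
The center is then $\C[X]^W$, where $W$ is the stabilizer of $\theta'$ in the
Weyl group of $H$.
Counting singular points gives $W=A_3$, and hence $H=G$.
But $A_3$ permutes the three nontrivial characters of $S(\mathbb F_3)$
cyclically.
So $\theta'=1$ and $W=S_3$, a contradiction.
\end{proof}

\end{document}
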